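\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\proofof}[1]{\medskip\noindent\textit{\textbf{Proof of #1}}.}

\begin{document}

\title[Modular-type transformations and natural boundaries]
{Modular-type transformations for all powers of the Riemann zeta function
and their natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


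\begin{abstract}
Transformations of Hardy, Koshlyakov, Ferrar, and Dixit and Moll arise from
integrals containing one or two Riemann $\Xi$-functions. They are extended here
to any number $m$ of such factors and to a sector of complex values of the
parameter. The edge of this sector is shown to be a natural boundary, for every
power $\Xi^m$ and for almost all shifted products. In particular, the Laplace
transform of every power of Hardy's function has the imaginary axis as a natural
boundary. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In a note appended to a paper of Ramanujan, G.~H.~Hardy \cite{hardy} evaluated
an integral containing the function
\begin{equation}
\Xi(t)=\xi\left(\tfrac12+it\right),\qquad
\xi(s)=\tfrac12 s(s-1)\pi^{-s/2}\Gamma\left(\tfrac s2\right)\zeta(s).
\end{equation}
With $\psi=\Gamma'/\Gamma$, the form of his result given by Koshlyakov
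\cite{kosh} is
\begin{equation}
\label{hardy}
\sqrt{\alpha}\int_0^\infty e^{-\pi\alpha^2x^2}\left(\psi(x+1)-\log x\right)dx
=2\int_0^\infty\frac{\Xi(t/2)}{1+t^2}\,
\frac{\cos(\frac12t\log\alpha)}{\cosh\frac12\pi t}\,dt.
\end{equation}
The left side therefore takes equal values at $\alpha$ and $\beta=1/\alpha$.
Such an identity is known as a \textit{modular-type transformation}.

Koshlyakov found the analogue of \eqref{hardy} in which $\Xi(t/2)/(1+t^2)$ is
squared. Dixit and Moll \cite[Theorem 4.5]{dm} replaced the square by a product
of two shifted $\Xi$-functions, and treated a formula of Ferrar in the same way
\cite[Theorem 4.9]{dm}. Their theorems are stated for $\alpha>0$, with the remark
that they persist in some complex region. In their last section they proposed
the study of
\begin{equation}
\label{Im}
I_m(\alpha)=\int_0^\infty\left(\frac{\Xi(t/2)}{1+t^2}\right)^{m}
\frac{\cos(\frac12t\log\alpha)}{\cosh\frac12\pi t}\,dt,\qquad m\ge3,
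\end{equation}
and predicted the series and the kernel that its evaluation should involve.

This paper establishes the transformation for every $m$ and finds its exact
domain. For \eqref{Im} the domain is the sector
\begin{equation}
|\arg\alpha|<\pi+\frac{m\pi}{4}
\end{equation}
of the Riemann surface of the logarithm, and \textit{every point on the edge of
this sector is singular}. The identity itself is a computation with Mellin
transforms, and most of the work concerns the edge. For $m\le2$ the singularities
come from theta and Lambert series. For larger $m$ the behavior at the edge
involves the $m$-th moment of $\zeta(\frac12+it)$, whose order of magnitude is
not known for $m>4$. The proof avoids these moments. It uses the fourth moment
to describe the shape of $\zeta$ near its large values, and shows that this shape
rules out analytic continuation for all $m\geq 2$ at once.

Section \ref{sec-example} describes the case $m=3$. The general results are stated
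in Section \ref{sec-statements} and proved in Section \ref{sec-proofs}. Section
\ref{sec-related} compares them with earlier work, and the last section records
what remains open.

\section{The example of the cube}
\label{sec-example}

Let $d_m(n)$ be the coefficients of the Dirichlet series $\zeta^m(s)$, and put
\begin{gather*}
\Lambda_m(x)=P_m(\log x)+\sum_{n=1}^\infty d_m(n)\left(\frac1{x+n}-\frac1n\right),\\
P_m(y)=\Res_{u=0}\,\frac{\pi}{\sin\pi u}\,\zeta^m(1+u)e^{uy}.
\end{gather*}
Then $\Lambda_1(x)=\log x-\psi(x+1)$, and $\Lambda_2$ is Koshlyakov's function.
In terms of the Euler and Stieltjes constants,
\begin{equation*}
P_3(y)=\frac{y^3}{6}+\frac{3\gamma}{2}y^2+
\left(3\gamma^2-3\gamma_1+\frac{\pi^2}{6}\right)y
+\gamma^3-6\gamma\gamma_1+\frac{3\gamma_2}{2}+\frac{\pi^2\gamma}{2}.
\end{equation*}
The kernel that follows $e^{-\pi x^2}$ and the Bessel function $K_0(2\pi x)$ is
\begin{equation*}
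\K(x)=\int_0^\infty e^{-\pi x^2/y^2}K_0(2\pi y)\,\frac{dy}{y}.
\end{equation*}
For $\alpha,\beta>0$ with $\alpha\beta=1$, Theorem \ref{thm-transf} below gives
\begin{equation}
\sqrt\alpha\int_0^\infty\K(\alpha x)\Lambda_3(x)\,dx
=\sqrt\beta\int_0^\infty\K(\beta x)\Lambda_3(x)\,dx=-32\,I_3(\alpha).
\end{equation}
This function continues to $|\arg\alpha|<7\pi/4$ and, by Theorem
\ref{thm-boundary}, no further.

\section{Arbitrary powers and shifts. Statements of the results}
\label{sec-statements}

Fix $m\ge1$, and put $k=\lfloor m/2\rfloor$ and $\Sigma=\{z:|\re z|<1\}$. Given
$\bz=(z_1,\dots,z_k)\in\Sigma^k$, set $z_{k+j}=-z_j$ for $1\le j\le k$, and set
$z_m=0$ if $m$ is odd. Fix also a real $q\ge1$ and a complex $\nu$ with
$|\re\nu|<\frac12$, and write
\begin{equation}
c=\frac{1+2\nu}{q},\qquad \omega=\frac{\pi}{q}+\frac{m\pi}{4}.
\end{equation}
Define
\begin{align*}
D(s)&=\prod_{j=1}^m\zeta\left(s+\frac{z_j}2\right)
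=\sum_{n=1}^\infty\frac{d_{\bz}(n)}{n^s},\\
G(s)&=2^{-m}\pi^{-ms/2}\prod_{j=1}^m\Gamma\left(\frac s2+\frac{z_j}4\right),\\
W(s)&=\frac1q\,\Gamma\left(\frac{s+\nu}{q}\right)\Gamma\left(\frac{1-s+\nu}{q}\right).
\end{align*}
The variables $x,\alpha,\beta$ below lie on the Riemann surface of the logarithm,
and $\int_{(\sigma)}$ denotes integration up the line $\re s=\sigma$. Let
\begin{equation}
\label{def-K}
\K(x)=\frac1{2\pi i}\int_{(1/2)}G(s)x^{-s}\,ds,\qquad|\arg x|<\frac{m\pi}4,
\end{equation}
and, for $|\arg x|<\pi/q$,
\begin{multline}
\label{def-Lambda}
\Lambda(x)=\Gamma(c)\,x^\nu\sum_{n=1}^\infty d_{\bz}(n)
\left(\frac{n^\nu}{(n^q+x^q)^{c}}-\frac1{n^{1+\nu}}\right)\\
-\sum_{s_0}\Res_{s=s_0}W(s)D(s)x^{s-1}.
\end{multline}
Here $s_0$ runs over the distinct points among $1+\nu$ and $1-z_j/2$,
$1\le j\le m$.

\begin{theorem}
\label{thm-transf}
Let $|\arg\alpha|<\omega$ and $\log\beta=-\log\alpha$. Denote by $R_\alpha$ the
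ray from $0$ to $\infty$ on which $\arg x=-\frac{\pi}{q\omega}\arg\alpha$. Then
\begin{multline}
\label{main}
\sqrt\alpha\int_{R_\alpha}\K(\alpha x)\Lambda(x)\,dx
=\sqrt\beta\int_{R_\beta}\K(\beta x)\Lambda(x)\,dx\\
=\frac{(-4)^m}{2\pi}\int_0^\infty W\left(\frac{1+it}2\right)
\prod_{j=1}^m\frac{\Xi\left(\frac{t-iz_j}{2}\right)}{1+(t-iz_j)^2}\;
\cos\left(\tfrac12t\log\alpha\right)dt.
\end{multline}
The integrals converge absolutely, and their common value $\mathcal F(\alpha)$ is
holomorphic in $\alpha$ and $\bz$.
\end{theorem}

\begin{note}
For $m=2$, $z_1=z$ and $\nu=z/2$, one has $\K(x)=K_{z/2}(2\pi x)$. The choices
$q=1$ and $q=2$, with $\alpha>0$, are then Theorems 4.5 and 4.9 of \cite{dm}. For
$\bz=0$, $q=1$ and $\nu=0$, one has $\Lambda=\Lambda_m$ and
$\mathcal F=\frac12(-4)^mI_m$.
\end{note}

A boundary point is \textit{singular} if the function has no holomorphic
continuation to a neighborhood of it. A \textit{natural boundary} consists
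entirely of singular points. The main result is the following.

\begin{theorem}
\label{thm-boundary}
The rays $\arg\alpha=\pm\omega$ form a natural boundary of $\mathcal F$ in each of
these cases:
\begin{enumerate}
\item[(a)] $m\ge1$ is arbitrary and $\bz=0$;
\item[(b)] $m=2$ and $z_1\in\Sigma$ is arbitrary;
\item[(c)] $m$ is even and $\re z_j\ne0$ for all $j$.
\end{enumerate}
Moreover, for every $m\ge2$ they form a natural boundary for all $\bz$ outside a
pluripolar subset of $\Sigma^k$.
\end{theorem}

A pluripolar set has measure zero, and it meets $\R^k$ and $i\R^k$ in sets of
$k$-dimensional measure zero. The last assertion thus covers almost all complex,
almost all real and almost all purely imaginary shifts.

The particular gamma factors play no role. Let $\theta(t)$ be the Riemann--Siegel
theta function and $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ Hardy's function. Call a
continuous function $A$ on $[1,\infty)$ a \textit{weight of exponent} $b\in\C$ if
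\begin{equation}
A(t)=A_0t^b\left(1+O(1/t)\right),\qquad A_0\ne0.
\end{equation}
For $F$ continuous and of polynomial growth on $[1,\infty)$, put
\begin{equation}
\Lap_F(w)=\int_1^\infty F(t)e^{-iwt}\,dt,\qquad\im w<0.
\end{equation}

\begin{theorem}
\label{thm-laplace}
Let $f(t)=e^{im\theta(t)}D(\frac12+it)$, so that $f=Z^m$ when $\bz=0$. In each of
the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, and for every weight $A$, the real axis is
a natural boundary of $\Lap_{Af}$.
\end{theorem}

\begin{corollary}
\label{cor}
For every $m\ge1$, the line $\re y=0$ is a natural boundary of both
\begin{equation*}
\int_0^\infty Z(t)^me^{-yt}\,dt\qquad\text{and}\qquad
\sum_{n=1}^\infty d_m(n)\exp\left(-yn^{2/m}\right).
\end{equation*}
\end{corollary}

For even $m$ the first function is the Laplace transform of
$|\zeta(\frac12+it)|^m$.

\section{Proofs}
\label{sec-proofs}

Stirling's formula and the polynomial growth of $\zeta$ in vertical strips justify
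all shifts of contours below. Standard facts about $\zeta$ can be found in
\cite{titch}. Functions on $[1,\infty)$ are extended to $\R$ by zero.

One observation is used several times. Let $V$ be bounded and continuous on
$\re s=\frac12$, and suppose that $B(t)=e^{\omega't-im\theta(t)}V(\frac12+it)$ is a
weight for some $\omega'>0$. Splitting the integral at $\im s=1$ gives
\begin{equation}
\label{edge}
\frac1{2\pi i}\int_{(1/2)}V(s)D(s)e^{-w(s-1/2)}\,ds
=\frac1{2\pi}\Lap_{Bf}(w-i\omega')+\mathcal H(w)
\end{equation}
for $0<\im w<\omega'$, where $\mathcal H$ is holomorphic in $\im w>0$.

The first lemma converts analytic continuation into local cancellation.

\begin{lemma}
\label{lem-gap}
Let $F$ be continuous and of polynomial growth on $[1,\infty)$, and let $A$ be a
weight. Suppose that $u_0\in\R$ is not a singular point of $\Lap_{AF}$. Then there
is a nonnegative $\eta\in C_c^\infty(\R)$, equal to $1$ near $u_0$, for which the
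Schwartz function $g(h)=\int_\R\eta(u)e^{-iuh}\,du$ satisfies
\begin{equation}
\label{gap}
\int_{-H}^HF(t+h)g(h)\,dh\ll
\frac1t+\frac1t\int_{-H}^H|F(t+h)g(h)|(1+|h|)\,dh
\end{equation}
for all large $t$ and $t^{1/3}\le H\le t/2$.
\end{lemma}

\begin{proof}
Take $\eta$ supported in an interval across which $\Lap_{AF}$ continues. For
$\delta>0$, Fubini's theorem gives
\begin{equation*}
\int_\R\eta(u)\Lap_{AF}(u-i\delta)e^{iut}\,du
=\int_\R(AF)(t+h)e^{-\delta(t+h)}g(h)\,dh.
\end{equation*}
As $\delta\to0$, the left side tends to the Fourier transform of a function in
$C_c^\infty$. Hence $\int_\R(AF)(t+h)g(h)\,dh\ll_Nt^{-N}$ for every $N$. The range
$|h|>H$ also contributes $O_N(t^{-N})$. Now divide by $A(t)$, and use
$A(t+h)/A(t)=1+O((1+|h|)/t)$ for $|h|\le t/2$.
\end{proof}

The next three results describe $Z$ near its large values. Fix a smooth function
$v\ge0$, supported in $[1,2]$ and not identically zero. Let $L=\log T$. Choose $t$
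at random with density proportional to $Z(t)^4v(t/T)$, and write $\Pro_T$ and
$\E_T$ for probability and expectation. Put
\begin{equation}
\phi_T(x)=\frac{Z(t+2x/L)}{Z(t)},\qquad S(x)=\frac{\sin x}{x}.
\end{equation}
Since $Z$ is holomorphic in the right half-plane, $\phi_T$ is holomorphic in
$|x|<T$ for large $T$. It is real for real $x$.

\begin{lemma}
\label{lem-cov}
One has $\int Z(t)^4v(t/T)\,dt\asymp TL^4$ and, locally uniformly for $x,y\in\C$,
\begin{equation}
\lim_{T\to\infty}\E_T\left[\phi_T(x)\phi_T(y)\right]
=C(x,y):=3\,\frac{S(x-y)-S(x)S(y)}{xy}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_4\ll1/L$ be complex. For $J\subset\{1,2,3,4\}$ put
$h_J=\sum_{j\in J}h_j-\sum_{l\notin J}h_l$. The shifted fourth moment formula, in
the untwisted case of \cite[Theorem 1.1]{hy}, reads
\begin{multline*}
\int v\left(\frac tT\right)\prod_{j=1}^4Z(t+h_j)\,dt\\
=\int v\left(\frac tT\right)\sum_{|J|=2}\left(\frac t{2\pi}\right)^{ih_J/2}
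\frac{\prod_{j\in J,\,l\notin J}\zeta(1+ih_j-ih_l)}{\zeta(2+ih_J)}\,dt
+O(T^{3/4+\varepsilon}).
\end{multline*}
It has been rewritten here by means of
$Z(t)=e^{\pm i\theta(t)}\zeta(\frac12\pm it)$ and
$\theta(t+h_j)=\theta(t)+\frac12h_j\log\frac{t}{2\pi}+O(1/T)$.

Take $h_j=2x_j/L$ with distinct $x_j$, and divide by $(2\pi^2)^{-1}TL^4\int v$. The
quotient tends to
\begin{multline*}
\frac34\sum_{|J|=2}\frac{e^{ix_J}}{\prod_{j\in J,\,l\notin J}(x_j-x_l)}\\
=3\,\frac{S(x_1-x_3)S(x_2-x_4)-S(x_1-x_4)S(x_2-x_3)}{(x_1-x_2)(x_3-x_4)},
\end{multline*}
where the equality follows on writing the sines as exponentials. The convergence
is uniform on each torus $|x_j|=jR$, $R>0$. The quotient is holomorphic and the
limit is entire, so by the maximum principle the convergence is locally uniform
in $\C^4$. Now take $(x_1,x_2,x_3,x_4)=(x,0,y,0)$, and note that $C(0,0)=1$.
\end{proof}

\begin{lemma}
\label{lem-tail}
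Uniformly for $|\im x|\le1\le|\re x|\le T^{1/2}$,
\begin{equation}
\E_T|\phi_T(x)|^2\ll\frac1{|x|^2}+\frac1{L^2}\left(1+\frac{|x|}L\right)^2.
\end{equation}
\end{lemma}

\begin{proof}
The method is Ramachandra's \cite{rama}. Let $a=2ix/L$, so that $|\re a|\le2/L$.
Write $\zeta(s)=\chi(s)\zeta(1-s)$, $\chi_a(s)=\chi(s)\chi(s+a)$ and
$\sigma_a(n)=\sum_{d\mid n}d^a$. For $s=\frac12+it$ with $T\le t\le2T$,
\begin{equation*}
|Z(t)Z(t+2x/L)|\asymp|\zeta(s)\zeta(s+a)|.
\end{equation*}
In $\int_{(2)}\zeta(s+w)\zeta(s+w+a)\Gamma(w)T^w\,dw$, move the contour to
$\re w=-\frac34$ and apply the functional equation. Then move the terms with
$n\le T$ to $\re w=\frac14$. The poles of $\zeta$ contribute $O(1/T)$, and so
\begin{align*}
\zeta(s)\zeta(s+a)={}&\sum_{n\ge1}\frac{\sigma_{-a}(n)}{n^s}e^{-n/T}
+\chi_a(s)\sum_{n\le T}\frac{\sigma_a(n)}{n^{1-s}}+O(1/T)\\
&-\frac1{2\pi i}\int_{(-3/4)}\chi_a(s+w)\sum_{n>T}\frac{\sigma_a(n)}{n^{1-s-w}}
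\Gamma(w)T^w\,dw\\
&-\frac1{2\pi i}\int_{(1/4)}\chi_a(s+w)\sum_{n\le T}\frac{\sigma_a(n)}{n^{1-s-w}}
\Gamma(w)T^w\,dw.
\end{align*}
Here $\chi_a(s)\ll1$, and $\chi_a(s+w)T^w\ll T^{-\re w}(1+|w|)^2$ on both lines.
Apply Minkowski's inequality and the mean value theorem \cite{mv},
\begin{equation*}
\int_T^{2T}\Big|\sum_nb_nn^{\pm it}\Big|^2dt\ll\sum_n(T+n)|b_n|^2.
\end{equation*}
With $r=1+5/L$, this gives
\begin{align*}
\int_T^{2T}|\zeta(s)\zeta(s+a)|^2dt
&\ll T\sum_{\pm}\sum_{n\ge1}\frac{|\sigma_{\pm a}(n)|^2}{n}
\min\left(1,\sqrt{T/n}\right)\\
&\ll T\sum_\pm\sum_{n\ge1}\frac{|\sigma_{\pm a}(n)|^2}{n^r}.
\end{align*}
By Ramanujan's identity \cite[(1.3.3)]{titch}, the last inner sum equals
\begin{equation*}
\frac{\zeta(r)\,\zeta(r\mp2\re a)\,|\zeta(r\mp a)|^2}{\zeta(2r\mp2\re a)}
\ll L^2\left(\frac1{|a|}+1+|a|\right)^2.
\end{equation*}
Division by $TL^4$ completes the proof.
\end{proof}

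Multiplying $\phi_T$ by a continuous cutoff, equal to $1$ on $|x|\le T/2$ and
supported in $|x|<T$, makes it a random element of the space of continuous
functions on $\C$. This space carries the topology of locally uniform convergence.

\begin{proposition}
\label{prop-shape}
Along some sequence $T\to\infty$, the function $\phi_T$ converges in law to a
random entire function $\phi$. Almost surely, $\phi$ is real, bounded and square
integrable on $\R$. For every integer $m\ge2$,
\begin{equation}
\label{positive}
\Pro\left(\int_\R\phi(x)^m\,dx>0\right)>0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cov}, $\E_T|\phi_T(x)|^2\to C(x,\bar x)$ locally uniformly.
Cauchy's estimates then bound the mean squares of the maxima of $|\phi_T|$ and
$|\phi_T'|$ on each disc. The laws are therefore tight, and a limit $\phi$ exists
along a sequence. It is entire and real on $\R$, and $\phi(0)=1$. Uniform
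integrability and Fatou's lemma give
\begin{equation}
\label{moments}
\E\,\phi(x)=\kappa(x):=C(x,0),\qquad\E|\phi(x)|^2\le C(x,\bar x).
\end{equation}
For real $x$,
\begin{equation}
\label{kappa}
\kappa(x)=-\frac{3S'(x)}x=\frac34\int_{-1}^1(1-u^2)\cos(ux)\,du\ge1-\frac{x^2}{10}.
\end{equation}
Also $1-S(x)^2=\frac14\int_{-2}^2(2-|u|)(1-\cos ux)\,du$, whence
\begin{equation}
\label{energy}
\E\int_\R\phi(x)^2dx\le3\int_\R\frac{1-S(x)^2}{x^2}\,dx
=\frac{3\pi}4\int_{-2}^2(2-|u|)|u|\,du=2\pi.
\end{equation}

Since $C(x,\bar x)\ll e^{2|\im x|}$, the function
$|\phi(x)|^2e^{-2|\im x|}(1+|x|)^{-3}$ is almost surely integrable over $\C$. By
subharmonicity, $\phi$ has exponential type at most $1$. The Paley--Wiener theorem
now places $\phi$ in the space $PW$ of functions in $L^2(\R)$ whose Fourier
transform is supported in $[-1,1]$. For $\varphi\in PW$, Fourier inversion and the
Cauchy--Schwarz inequality give $\|\varphi\|_\infty\le\pi^{-1/2}\|\varphi\|_2$.
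Therefore
\begin{equation}
\label{nikolskii}
\|\varphi\|_m\le\pi^{1/m-1/2}\|\varphi\|_2\qquad(m\ge2).
\end{equation}

For even $m$, \eqref{positive} follows from $\phi(0)=1$. Let $m\ge3$ be odd and
suppose that \eqref{positive} fails. Then $\|\phi_+\|_m\le\|\phi_-\|_m$ almost
surely, where $\phi_\pm=\max(\pm\phi,0)$. Compare $\phi$ with the Fej\'er kernel
\begin{equation*}
\lambda(x)=S(x/2)^2=\int_{-1}^1(1-|u|)\cos(ux)\,du.
\end{equation*}
It lies in $PW$ and is nonnegative, so $\phi_-\le|\phi-\lambda|$. Plancherel's
theorem gives $\int\kappa\lambda=5\pi/4$ and $\int\lambda^2=4\pi/3$. By
\eqref{moments} and \eqref{energy},
\begin{equation*}
\E\|\phi-\lambda\|_2^2\le2\pi-\frac{5\pi}2+\frac{4\pi}3=\frac{5\pi}6.
\end{equation*}
Since $\kappa_+\le\E\,\phi_+$, Minkowski's inequality and \eqref{nikolskii} yield
\begin{equation*}
\|\kappa_+\|_m\le\E\|\phi_+\|_m\le\E\|\phi_-\|_m\le\E\|\phi-\lambda\|_m
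\le\pi^{1/m}\sqrt{5/6}.
\end{equation*}
In view of \eqref{kappa}, this implies
\begin{equation}
\label{false}
J_m:=\sqrt{10}\int_{-1}^1(1-u^2)^m\,du\le\pi(5/6)^{m/2}.
\end{equation}
However,
\begin{equation*}
J_3=\tfrac{32}{35}\sqrt{10}>2.8>\pi(5/6)^{3/2},\qquad
J_5=\tfrac{512}{693}\sqrt{10}>2.3>\pi(5/6)^{5/2},
\end{equation*}
and $J_{m+1}/J_m=\frac{2m+2}{2m+3}\ge\frac{12}{13}>\sqrt{5/6}$ for $m\ge5$. Thus
\eqref{false} is false for every odd $m\ge3$.
\end{proof}

The statements of Section \ref{sec-statements} can now be established.

\proofof{Theorem \ref{thm-transf}}
For $y>0$, the beta integral gives
\begin{equation*}
\frac1{2\pi i}\int_{(1/2)}W(s)y^{-s}\,ds=\frac{\Gamma(c)\,y^\nu}{(1+y^q)^c}.
\end{equation*}
The only pole of $W$ in $\frac12\le\re s\le\frac32$ is $s=1+\nu$, with residue
$-\Gamma(c)$. On the line $\re s=\frac32$ the integral therefore equals
$\Gamma(c)\{y^\nu(1+y^q)^{-c}-y^{-1-\nu}\}$. The series for $D(s)$ converges
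absolutely on that line. Take $y=n/x$, multiply by $d_{\bz}(n)/x$, sum over $n$,
and move the line back. By \eqref{def-Lambda}, the result is
\begin{equation}
\label{mellin-Lambda}
\Lambda(x)=\frac1{2\pi i}\int_{(1/2)}W(s)D(s)x^{s-1}\,ds
\end{equation}
for $x>0$. Both the integral and the series converge absolutely and locally
uniformly in $|\arg x|<\pi/q$, so \eqref{mellin-Lambda} holds there.

On $R_\alpha$ one has $|\arg x|<\pi/q$ and
$|\arg(\alpha x)|=\frac{m\pi}{4\omega}|\arg\alpha|<m\pi/4$. Small shifts of the line
in \eqref{def-K} show that $\K(\alpha x)\ll|x|^{-1/2\pm\varepsilon}$ on this ray,
with either sign. Mellin inversion then gives
$\int_{R_\alpha}\K(\alpha x)x^{s-1}dx=\alpha^{-s}G(s)$ for $\re s=\frac12$. By
\eqref{mellin-Lambda} and Fubini's theorem,
\begin{equation}
\label{mellin-F}
\sqrt\alpha\int_{R_\alpha}\K(\alpha x)\Lambda(x)\,dx
=\frac1{2\pi i}\int_{(1/2)}W(s)G(s)D(s)\alpha^{1/2-s}\,ds.
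\end{equation}
Up to a power of $|\im s|$, the product $WGD$ decays like $e^{-\omega|\im s|}$,
locally uniformly in $\bz$. This proves absolute convergence and holomorphy.

Finally $\sum z_j=0$, so at $s=(1+it)/2$,
\begin{equation*}
G(s)D(s)=(-4)^m\prod_{j=1}^m\frac{\Xi\left((t-iz_j)/2\right)}{1+(t-iz_j)^2}.
\end{equation*}
This product is even in $t$ by the symmetry of the shifts, and so is
$W((1+it)/2)$. Hence \eqref{mellin-F} equals the last member of \eqref{main},
which is unchanged when $\alpha$ is replaced by $\beta$. \qed

\proofof{Theorem \ref{thm-laplace}}
Suppose that some $u_0\in\R$ is not singular. Let $\eta$ and $g$ be given by Lemma
\ref{lem-gap} with $F=f$. Note that $g(0)>0$ and
\begin{equation}
\label{inversion}
\int_\R g(h)e^{iuh}\,dh=2\pi\eta(u).
\end{equation}

\smallskip\noindent\textbf{The case $\bz=0$, $m\ge2$.}
Let $H=T^{2/5}$ and $Y=LH/2$. For a fixed $X\ge3$, put
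\begin{equation*}
\mathcal T_X=\int_{X\le|x|\le Y}|\phi_T(x)|^m(1+|x|/L)^{-2m}\,dx.
\end{equation*}
For an integer $l$, let $M_l$ be the maximum of $|\phi_T|$ on
$[l-\frac12,l+\frac12]$. Since $m\ge2$,
\begin{equation}
\label{blocks}
\mathcal T_X^{2/m}\ll\sum_{X-1\le|l|\le Y+1}M_l^2\,(1+|l|/L)^{-4}.
\end{equation}
By subharmonicity, $M_l^2$ is at most a constant times the integral of
$|\phi_T|^2$ over the disc $|x-l|\le1$. Lemma \ref{lem-tail} therefore gives
\begin{equation}
\label{tail}
\E_T\,\mathcal T_X^{2/m}\ll\sum_{|l|\ge X-1}
\left(\frac1{l^2}+\frac1{(L+|l|)^2}\right)\ll\frac1X.
\end{equation}

In \eqref{gap} put $h=2x/L$, divide by $2|Z(t)|^m/L$, and use
$(1+|h|)g(h)\ll(1+|h|)^{-2m}$. This yields
\begin{equation*}
\int_{-X}^X\phi_T(x)^mg(2x/L)\,dx\ll\mathcal T_X
+\frac1T\int_{-X}^X|\phi_T(x)|^m\,dx+\frac{L}{T|Z(t)|^m},
\end{equation*}
with a constant independent of $X$. The last two terms tend to $0$ in
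probability, by tightness and because $\Pro_T(|Z(t)|<1)\ll L^{-4}$. Along the
sequence of Proposition \ref{prop-shape}, the left side converges in law to
$g(0)\int_{-X}^X\phi^m$. By \eqref{tail} and Markov's inequality, for each
$\varepsilon>0$,
\begin{equation*}
\Pro\left(\Big|\int_{-X}^X\phi(x)^m\,dx\Big|>\varepsilon\right)
\ll\frac{\varepsilon^{-2/m}}{X}.
\end{equation*}
Letting $X\to\infty$ shows that $\int_\R\phi^m=0$ almost surely. This contradicts
\eqref{positive}.

\smallskip\noindent\textbf{The cases $m=1$ and $m=2$.}
The convexity bound gives $f(t)\ll t^{m/4+\varepsilon}$. Let $B$ be a weight of
exponent $b$ with $\re b\ge-m/4$, and put $\mu=\re b+m/4+\varepsilon$. By
\eqref{gap} with $H=t/2$, and since $B(t+h)/B(t)=1+O((1+|h|)/t)$ in that range,
\begin{equation*}
Q(t):=\int_\R(Bf)(t+h)g(h)\,dh\ll t^{\mu-1}\qquad(t\ge1).
\end{equation*}
Also $Q$ decays rapidly as $t\to-\infty$. For $0<\delta<1$ it follows that
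\begin{equation*}
\int_1^\infty(Bf)(r)e^{-iur}\int_\R g(h)e^{iuh-\delta|r-h|}\,dh\,dr
=\int_\R Q(t)e^{-iut-\delta|t|}\,dt\ll\delta^{-\mu}.
\end{equation*}
Splitting at $|h|=r/2$ and using \eqref{inversion}, the inner integral is
\begin{equation*}
2\pi\eta(u)e^{-\delta r}+O_N\left(\delta e^{-\delta r/2}+r^{-N}\right).
\end{equation*}
The error terms contribute $O(\delta^{-\mu})$. Hence, uniformly for $u$ near $u_0$,
\begin{equation}
\label{growth}
\Lap_{Bf}(u-i\delta)\ll\delta^{-\mu}.
\end{equation}

For $m=1$, apply \eqref{edge} with $V=G$ and $\omega'=\pi/4$, so that $b=-1/4$. The
integral there equals $e^{w/2}\sum_{n\ge1}e^{\pi in^2\tau}$, with $\tau=ie^{2w}$,
apart from a residue that is entire in $w$. By \eqref{growth}, the series is
$O((\im\tau)^{-\varepsilon})$ near some real point. But let $\tau=2r/l+i\delta$,
with $l$ odd and coprime to $r$. The evaluation of Gauss sums shows that the
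modulus of the series is asymptotic to $\frac12(l\delta)^{-1/2}$ as $\delta\to0$.
Such fractions $2r/l$ are dense, a contradiction.

For $m=2$, it may be assumed that $z=z_1\ne0$ and $0\le\re z<1$. Apply
\eqref{edge} with $V(s)=(2\pi)^{-s}\Gamma(s+z/2)$ and $\omega'=\pi/2$. Then $b=z/2$,
and $\mu<1$ for small $\varepsilon$. As before, now with $\tau=ie^w$,
\begin{equation*}
\sum_{n=1}^\infty\sigma_z(n)e^{2\pi in\tau}\ll(\im\tau)^{-\mu}
\end{equation*}
near some real point. Choose a reduced fraction $r/l$ close to that point. A
Mellin transform in $\im\tau$ shows that
\begin{equation*}
\sum_{n=1}^\infty\frac{\sigma_z(n)e^{2\pi inr/l}}{n^s}
=l^{z-2s}\sum_{j,j'=1}^le^{2\pi ijj'r/l}\,
\zeta\left(s-z,\frac jl\right)\zeta\left(s,\frac{j'}l\right)
\end{equation*}
is holomorphic in $\re s>\mu$, where $\zeta(s,x)$ is the Hurwitz zeta function. But
the right side has a pole at $s=1+z$, with residue $l^{-1-z}\zeta(1+z)\ne0$. This
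completes (a) and (b).

\smallskip\noindent\textbf{The case (c).}
Assume, as one may, that $\re z_j>0$ for $j\le k$, and put $s_j=(1+z_j)/2$. By the
functional equation and Stirling's formula, $f$ is the product of a weight and
\begin{equation*}
f_0(t)=\prod_{j=1}^k\zeta(s_j+it)\zeta(s_j-it).
\end{equation*}
Thus \eqref{gap} holds with $F=f_0$.

Now let $t$ be uniformly distributed in $[T,2T]$, and let $U_p$, for $p$ prime, be
independent and uniform on the unit circle. Bagchi's theorem \cite{bagchi} states
that $\zeta(s+it)$ converges in law to $\prod_p(1-U_pp^{-s})^{-1}$, in the space of
holomorphic functions on $\frac12<\re s<1$. Hence $f_0(t+h)$ converges in law,
locally uniformly in $h\in\R$, to
\begin{equation*}
\Phi(h)=\prod_pE_p(U_pp^{-ih}),\qquad
E_p(u)=\prod_{j=1}^k\frac1{(1-p^{-s_j}u)(1-p^{-s_j}u^{-1})}.
\end{equation*}
Since $\re s_j>\frac12$, the random Euler products converge in every $L^r$ with
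$r<\infty$. In particular $\E|\Phi(h)|$ is finite, and it does not depend on $h$.

Let $M_l$ now be the largest of the values $|\zeta(s_j\pm i(t+h))|$ with $j\le k$
and $|h-l|\le\frac12$. The mean square of $\zeta$ to the right of the critical line
and subharmonicity give $\E M_l^2\ll1$ for $|l|\le H+1$, where $H=T^{2/5}$. As in
\eqref{blocks},
\begin{equation*}
\E\left(\int_{X\le|h|\le H}\frac{|f_0(t+h)|}{(1+|h|)^{2m}}\,dh\right)^{2/m}
\ll\sum_{|l|\ge X-1}l^{-4}.
\end{equation*}
Letting $T\to\infty$ and then $X\to\infty$ in \eqref{gap}, as in the first case,
gives $\int_\R\Phi(h)g(h)\,dh=0$ almost surely.

Write $E_p(u)=\sum_{\ell\in\mathbb Z}c_p(\ell)u^\ell$ on $|u|=1$. Let $\ell_p$ be
integers, all but finitely many zero. Multiply the last identity by
$\prod_pU_p^{-\ell_p}$ and take expectations. By \eqref{inversion},
\begin{equation}
\label{vanish}
\eta\Big(-\sum_p\ell_p\log p\Big)\prod_pc_p(\ell_p)=0.
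\end{equation}
The sequence $c_p(\ell)=c_p(-\ell)$, $\ell\ge1$, satisfies a linear recurrence. It
is not eventually zero, because $E_p$ has a pole at $p^{s_1}$. By the
Skolem--Mahler--Lech theorem \cite{lech}, its zeros form the union of a finite set
and finitely many arithmetic progressions. It is therefore nonzero along some
infinite progression.

Since $\sum_p|c_p(0)-1|<\infty$, the $\ell_p$ with $p\ge5$ can be fixed so that
$\prod_{p\ge5}c_p(\ell_p)\ne0$. Let $\ell_2$ and $-\ell_3$ run over the progressions
just found. As $\log2/\log3$ is irrational, the sums $\sum\ell_p\log p$ are dense in
$\R$. Then \eqref{vanish} forces $\eta=0$, a contradiction. \qed

\proofof{Theorem \ref{thm-boundary}}
By Stirling's formula and $\sum z_j=0$, the function
$e^{\omega t-im\theta(t)}W(\frac12+it)G(\frac12+it)$ is a weight of exponent
$c-1-m/4$. Put $\alpha=e^w$. In the cases (a), (b), (c), formulas \eqref{mellin-F}
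and \eqref{edge} and Theorem \ref{thm-laplace} show that every point of
$\im w=\omega$ is singular. The line $\im w=-\omega$ follows from the symmetry
$w\mapsto-w$.

The last assertion follows from (a) by a standard argument of Hartogs type. Fix a
rational $u$. Let $a_n(\bz)$ be the Taylor coefficients of $\mathcal F(e^w)$ at
$w=u+i\omega/2$, and put
\begin{equation*}
\rho(\bz)=\limsup_{n\to\infty}\frac1n\log\left|a_n(\bz)(\omega/2)^n\right|.
\end{equation*}
Then $\rho\le0$, with equality exactly when $u+i\omega$ is singular. The functions
under the upper limit are plurisubharmonic or identically $-\infty$. By Cauchy's
estimates they are locally uniformly bounded above. The upper semicontinuous
regularization $\rho^*$ is therefore plurisubharmonic on $\Sigma^k$.

By (a), $\rho^*$ attains its maximum $0$ at $\bz=0$, so it vanishes identically.
Thus $\{\rho<0\}=\{\rho<\rho^*\}$, and this set is pluripolar by the theorem of
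Bedford and Taylor on negligible sets \cite{bt}. The union of these sets over all
rational $u$ is again pluripolar. For $\bz$ outside it the singular points are
dense in the edge, and they form a closed set. \qed

\proofof{Corollary \ref{cor}}
The first assertion is Theorem \ref{thm-laplace} with $A=1$. For the second, take
$\bz=0$ and $V(s)=\frac m2\Gamma(ms/2)(m\pi)^{-ms/2}$. By Stirling's formula,
\eqref{edge} applies with $\omega'=m\pi/4$. Apart from a residue that is entire in
$w$, the integral there equals $e^{w/2}\sum d_m(n)\exp(-yn^{2/m})$, with
$y=m\pi e^{2w/m}$. Hence every point of the positive imaginary $y$-axis is
singular. Complex conjugation and closure give the rest. \qed

\section{Related work}
\label{sec-related}

The shape of Theorem \ref{thm-transf} for the integral \eqref{Im} was predicted in
\cite[Section 8]{dm}, and its proof is the Mellin transform method used there.
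That paper has been extended to pairs of functions reciprocal in Koshlyakov's
kernel \cite{drrz}, to a generalized modified Bessel function \cite{dkm}, and to
Watson's kernel \cite[Theorem 6.1]{dkk}. These extensions involve two zeta
factors. Ribeiro \cite{ribeiro} gives further analogues of Ferrar's formula. For
higher powers, Bansal and Maji \cite{bm} prove theta relations attached to powers
of Dedekind zeta functions, and Darses and Najnudel \cite{dn} express weighted even
moments of $\zeta$ as multiple integrals.

For $m\le2$ the natural boundary is essentially the classical one of theta and
Lambert series. The link between the second moment and an Eisenstein series is
developed in \cite{bc}. For $m\ge3$, Theorem \ref{thm-boundary} appears to be new.
It should be distinguished from the natural boundaries conjectured for
\textit{Mellin} transforms of powers of $Z$, which are discussed in
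\cite[Section 5]{ivic} and are not addressed here.

Two ideas in Section \ref{sec-proofs} have close precedents. Bettin and Fazzari
\cite{bf} studied the zeros of $\zeta$ under measures weighted by $|\zeta|^2$ and
$|\zeta|^4$. Hall \cite{hall} combined fourth moments of $Z$ and $Z'$ with an
integral inequality to produce large gaps between zeros, and Proposition
\ref{prop-shape} is in the same spirit.

\section{Future developments}
\label{sec-future}

Theorem \ref{thm-boundary} determines the domain of \eqref{Im} for all $m$, and that
of Theorems 4.5 and 4.9 of \cite{dm} for all $z$ allowed there. It does not show
that the exceptional set of shifts is empty. When $m\ge3$, $\bz\ne0$ and one of
$z_1,\dots,z_m$ has real part zero, the natural boundary is obtained only outside
a pluripolar set. For distinct imaginary shifts, the present method would require
the joint shape of $Z$ near $m$ separated points, which the fourth moment does not
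provide.

\end{document}
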